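\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notations}[theorem]{Notations}
\numberwithin{equation}{section}

\newcommand{\oc}{\mathcal{O}}
\newcommand{\vc}{\mathcal{V}}
\newcommand{\ic}{\mathcal{I}}
\newcommand{\uc}{\mathcal{U}}
\newcommand{\ec}{\mathcal{E}}
\newcommand{\fc}{\mathcal{F}}
\newcommand{\kc}{\mathcal{K}}
\newcommand{\mc}{\mathcal{M}}
\newcommand{\bc}{\mathcal{B}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\codim}{codim}

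\begin{document}

\title[N\'eron-Severi group of a hypersurface with base locus]
{N\'eron-Severi group of a hypersurface with base locus: the codimension of the exceptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Di Gennaro and Franco computed the integral intermediate N\'eron-Severi group of a very general hypersurface through a given base locus, in a smooth projective variety of dimension $2r+1$. We determine how general the hypersurface has to be. For hypersurfaces of degree $d$ and a base locus cut out in degree $\delta$, with $2\leq\delta<d$, the exceptions have codimension at least $\binom{d-\delta+r}{r}-(r+1)$, and this is optimal. The bound holds as soon as $d$ exceeds an explicit constant depending on $r$ alone. It holds in all degrees on threefolds and on projective spaces.
\end{abstract}

\maketitle

\section{Introduction}

Lopez \cite{Lopez} described the Picard group of a very general surface in $\Proj^3$ through a smooth curve. Brevik and Nollet \cite{BN} allowed singular base loci. In higher dimension, the analogous problem with rational coefficients was treated by Otwinowska and Saito \cite{OS} and by Di Gennaro and Franco \cite{DF1}, \cite{DF2}. The last two authors then obtained an integral statement, which we recall.

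Let $Y\subset\Proj$ be a smooth irreducible complex projective variety of dimension $m+1=2r+1\geq3$. Write $S=\bigoplus S_k$ for the coordinate ring of the projective space $\Proj$, and $\vc_k$ for the image of $S_k$ in $H^0(Y,\oc_Y(k))$. For a smooth $X\in|\vc_d|$, the group $NS_r(X;\Z)\subset H^m(X;\Z)$ consists of the algebraic classes. We view $H^m(Y;\Z)$ as a subgroup of $H^m(X;\Z)$.

\begin{theorem}[\cite{DF3}, Theorem 1.2]\label{DF}
Let $\overline X\in|\vc_d|$ and $G_i\in|\vc_{d_i}|$, $1\leq i\leq r$, form a regular sequence of smooth divisors, with $d>d_1>\dots>d_r$ and intersection $\Delta$. Suppose that the vanishing cohomology of $\overline X$ is not of pure type $(r,r)$. Then a very general $X\in|\vc_d|$ containing $\Delta$ satisfies
$$NS_r(X;\Z)=\left[NS_r(X;\Z)\cap H^m(Y;\Z)\right]\oplus H^m(X;\Z)_{\Delta^-},$$
where the last group is spanned by all components of $\Delta$ but one.
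\end{theorem}

This leaves open the size of the set of exceptions, which a priori could contain divisors. Our purpose is to give the optimal lower bound for its codimension, for a larger class of base loci.

Let $Z\subset Y$ be a closed subscheme of dimension $\leq r$, and put $\vc_{Z,k}:=\vc_k\cap H^0(Y,\ic_{Z,Y}(k))$. Fix integers $0\leq\delta<d$. Let $\uc\subset|\vc_{Z,d}|$ be the set of smooth members. We assume that $\uc\neq\emptyset$ and that:
\begin{equation}\tag{H}\label{H}
\text{on every $X\in\uc$, the elements of $\vc_{Z,\delta}$ cut out $Z$ as a set.}
\end{equation}
This holds if $Z$ is cut out in $Y$ by forms of degree $\delta$. It also holds for $Z=\Delta$ and $\delta=d_1$ (Remark \ref{ci}). Let $H^m(X;\Z)_Z$ be the subgroup spanned by the $r$-dimensional components of $Z$. Let $\Sigma\subset\uc$ be the set of those $X$ which carry an integral Hodge class outside
$$L(X):=H^m(Y;\Z)+H^m(X;\Z)_Z.$$
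Finally define
$$
c(d,\delta):=\binom{d-\delta+r}{r}-
\begin{cases}
(r+1)^2&\text{if }\delta=0,\\
2r+1&\text{if }\delta=1,\\
r+1&\text{if }\delta\geq2.
\end{cases}
$$

\begin{theorem}\label{main}
Assume \eqref{H}, and that the vanishing cohomology of the members of $\uc$ is not of pure type $(r,r)$. Then $\Sigma$ is a countable union of proper closed subvarieties of $\uc$, and every $X\in\uc-\Sigma$ satisfies
\begin{equation}\label{NS}
NS_r(X;\Z)=\left[NS_r(X;\Z)\cap H^m(Y;\Z)\right]+H^m(X;\Z)_Z.
\end{equation}
These subvarieties have codimension at least $c(d,\delta)$ in each of the following cases:
\begin{enumerate}
\item[(i)] $d\geq d_0(r):=(r+3)^{(r+3)(r+4)}$;
\item[(ii)] $d>(r+2)(d-\delta)$;
\item[(iii)] $r=1$;
\item[(iv)] $Y=\Proj=\Proj^{2r+1}$.
\end{enumerate}
In all other cases they have codimension at least $\binom{k+r}{r}-(r+1)$, where $k=\lfloor(d-1)/(r+2)\rfloor$.
\end{theorem}

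For $Z=\Delta$, formula \eqref{NS} is the one in Theorem \ref{DF}. In cases (i)--(iv) the latter therefore holds outside codimension $c(d,d_1)$. The hypothesis on the Hodge type is automatic for $d\geq m+2$, since $K_Y(d)$ is then globally generated. The bound $c(d,\delta)$ is attained for every $r$, every $\delta$ and every $d\geq\max\{\delta+2,\,2+2/r\}$, see Example \ref{sharp}.

The closest earlier results concern the case $Z=\emptyset$. For $Y=\Proj^3$ the bound $c(d,0)=d-3$ is due to Green \cite{G2} and Voisin \cite{Voisin}. For $Y=\Proj^{2r+1}$, Otwinowska \cite{O1} proved the bound $c(d,0)$ when $d\gg0$, and Movasati \cite{Mov} proved it for the components through the Fermat point (see also \cite{Vil}). On other threefolds, Lopez and Maclean \cite{LM} gave bounds which depend on $Y$. In all dimensions, Otwinowska \cite{O2} described the Hodge loci of codimension at most $bd^r/r!$ when $d$ is large in terms of $b$ and of $Y$. Her theorem gives information on hypersurfaces through $Z$ only when $d$ is large in terms of both $Y$ and $Z$. In Theorem \ref{main} neither the bound nor the threshold $d_0(r)$ depends on $Y$ or on $Z$, and $\delta$ can be any integer below $d$.

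For a general $Y$ and $d$ independent of $Y$, the cohomology of $X$ is not described by a Jacobian ring. Moreover, the Zariski tangent space of a nonreduced Hodge locus need not give any bound. We use logarithmic forms to meet the first difficulty, and the leading term of the equations of the Hodge locus to meet the second. This reduces Theorem \ref{main} to the following statement, which is the technical core of the paper.

\begin{theorem}\label{tech}
Let $X\in|\vc_d|$ be smooth, let $0\leq\delta<d$, and put $e:=d-\delta$ and $\fc:=\Omega_Y^{r+2}(\log X)$. Let $\xi$ be a nonzero linear form on $H^{r-1}(Y,\fc(e))$. If $r=1$, assume that $\xi$ is admissible in the sense of Notations \ref{log}. Then the codimension in $S_e$ of
$$\{g\in S_e:\ \xi(g\cdot H^{r-1}(Y,\fc))=0\}$$
satisfies the lower bounds stated in Theorem \ref{main}.
\end{theorem}

The idea of studying a Hodge locus through the Hilbert function of an ideal comes from Green, Voisin and Otwinowska. From Otwinowska we also take the idea of finding forms of small degree in this ideal with an $r$-dimensional base locus. The use of Gotzmann's theorem for $r=1$ follows Green \cite{G3}.

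\begin{remark}
The natural statement is that the bound $c(d,\delta)$ holds for every $Y$ in every degree. We do not prove this when $r\geq2$, $Y$ is not a linear space, and neither (i) nor (ii) holds. There we only have the last bound of Theorem \ref{main}. Case (iv) uses the Eisenbud--Green--Harris conjecture in characteristic zero, proved in the recent preprint \cite{EGH}. Cases (i)--(iii) do not use it.
\end{remark}

\section{Some basic facts}

\begin{notations}
Homology and cohomology have integer coefficients unless others are indicated. We put $\beta(k):=\binom{k+r}{r}$. For a graded ideal $I\subset S$, we denote by $\Bs(I_k)$ the set of common zeros of $I_k$ on $Y$. A finite linear projection shows that
\begin{equation}\label{bs}
\dim\Bs(I_k)\geq t\quad\Longrightarrow\quad\dim(S/I)_k\geq\binom{k+t}{t}.
\end{equation}
\end{notations}

\begin{remark}\label{ci}
Let us check \eqref{H} for $Z=\Delta$ and $\delta=d_1$. Put $T:=G_1\cap\dots\cap G_r$. The Koszul complex and Kodaira vanishing give $H^0(\oc_T)=\C$. So on $T$ the equation $f$ of any $X\in\uc$ is a constant multiple of that of $\overline X$. If the constant were zero, $f$ would define a section of the conormal bundle twisted by $\oc(d)$, which is $\bigoplus_{i=1}^r\oc_T(d-d_i)$. Since $\dim T=r+1$, this section would vanish somewhere, and $X$ would be singular there. Hence $X\cap T=\Delta$.
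\end{remark}

The next Proposition is close to results of \cite{OS}, \cite{DF1} and \cite{DF3}. We need it under \eqref{H} alone, and for a subsystem through each $X\in\uc$.

\begin{proposition}\label{lattice}
Assume \eqref{H}. Let $X=\{f=0\}\in\uc$, and let $V$ be the span of $f$ and $\vc_{Z,\delta}\cdot\vc_{d-\delta}$.
\begin{enumerate}
\item $H^m(X)/L(X)$ is torsion free.
\item If $\vc_{Z,\delta}$ cuts out $Z$ in $Y$, then $L(X)=H^m(Y)\oplus H^m(X)_Z$, and the $r$-dimensional components of $Z$ form a basis of $H^m(X)_Z$.
\item Suppose that the vanishing cohomology of $X$ is not of pure type $(r,r)$. If $\lambda\in H^m(X)$ stays a Hodge class near $X$ in $|V|$, then $\lambda\in L(X)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The classes in $L(X)$ are flat over the smooth members of $|V|$, so we may take $X$ general in $|V|$. Let $T\subset Y$ be the base locus of $\vc_{Z,\delta}$. By \eqref{H} we have $T\cap X=Z$ as sets, so $\dim T\leq r+1$. Put $U:=Y-T$ and $X^0:=X-Z$.

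The system $|V|$ embeds $U$ in a projective space, with $X^0$ as a general hyperplane section. By the Lefschetz theorem for smooth quasi-projective varieties (\cite{GM}, Part II, 1.2), $H_i(U,X^0)=0$ for $i\leq m$. Hence $H^{m-1}(U)\cong H^{m-1}(X^0)$, and $H^m(U)\to H^m(X^0)$ is injective with torsion free cokernel. Borel--Moore homology gives exact sequences
$$H^{m-1}(Y)\to H^{m-1}(U)\to H_{m+2}(T)\to H^m(Y)\to H^m(U)\to H_{m+1}(T),$$
$$H^{m-1}(X)\to H^{m-1}(X^0)\to H_m(Z)\to H^m(X)\to H^m(X^0).$$

(1) Choose a closed $T'\subset T$ of dimension $\leq r$ such that $T-T'$ is empty or smooth of pure dimension $r+1$. Then $H_{m+1}(T)$ embeds in $H^{BM}_{m+1}(T-T')\cong H^1(T-T')$, which is torsion free. It follows that the cokernel of $H^m(Y)\to H^m(X^0)$ is torsion free. By the second sequence, $H^m(X)/L(X)$ embeds in this cokernel.

(2) Now $\dim T\leq r$, so $H_{m+2}(T)=0$. Thus $H^m(Y)\to H^m(X^0)$ is injective and $H^{m-1}(X)\to H^{m-1}(X^0)$ is onto. The second sequence gives the claim.

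(3) We use rational coefficients. By \cite{Del}, 4.1.1, a monodromy invariant class extends to a smooth projective model of the universal hypersurface over $|V|$. We may choose a model containing the part which lies over $U$, a projective bundle over $U$. Therefore, on $X^0$, the class agrees with an element of $W_mH^m(U)$, and this group is the image of $H^m(Y)$. So the invariants are exactly $L(X)_\Q$. The monodromy is semisimple (\cite{Del}, 4.2.6), hence $E:=H^m(X;\Q)/L(X)_\Q$ has no trivial composition factor.

Let $X'\subset Y'$ be the closures of $X^0\subset U$ in the above embedding. The Radon transform is an equivalence between perverse sheaves on a projective space and on its dual, both taken modulo constant sheaves (\cite{Bry}, Th\'eor\`eme 5.5). Apply it to the intersection complex of $Y'$, which is simple. We find that the monodromy representation $IH^m(X';\Q)$ has at most one nontrivial composition factor. Both $IH^m(X';\Q)$ and $H^m(X;\Q)$ have image $W_mH^m(X^0;\Q)$ in $H^m(X^0;\Q)$. So $E$ is a quotient of $IH^m(X';\Q)$, and it is irreducible or zero.

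By analytic continuation, the classes which stay Hodge form a subrepresentation. It cannot map onto $E$, by the hypothesis on the Hodge type. So it lies in $L(X)_\Q$, and (1) concludes the proof.
\end{proof}

\begin{notations}\label{log}
Fix a smooth $X=\{f=0\}\in|\vc_d|$. Let $\ec\subset S_1^*\otimes\oc_Y$ be the bundle of tangent spaces of the affine cone over $Y$. It has rank $2r+2$. Since $X$ is smooth, we have an exact sequence
\begin{equation}\label{df}
0\to\kc\to\ec\stackrel{df}{\longrightarrow}\oc_Y(d-1)\to0.
\end{equation}
By Euler's relation, $\kc(1)$ is the sheaf of vector fields on $Y$ tangent to $X$. Thus $\Omega^p_Y(\log X)=\wedge^p\kc^*(-p)$. We put
$$\fc:=\Omega^{r+2}_Y(\log X),\qquad M_k:=H^{r-1}(Y,\fc(k)).$$
There are surjections
\begin{equation}\label{gen}
\wedge^{r+2}S_1\otimes\oc_Y\to\wedge^{r+2}\ec^*\to\fc(r+2).
\end{equation}

An \emph{admissible form of level $e$} is a nonzero linear form $\xi$ on $M_e$ which, in case $r=1$, vanishes on the image of $\wedge^3S_1\otimes S_{e-3}$ under \eqref{gen}. We attach to it a graded ideal $I=I(\xi)$ and a Hilbert function $h=h_\xi$:
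$$I_j:=\{g\in S_j:\ \xi(gM_{e-j})=0\},\qquad h(j):=\dim(S/I)_j.$$
Note that $h(0)=1$. If $u\in S_j-I_j$, then $u\xi:=\xi(u\,\cdot)$ is admissible of level $e-j$ and its ideal is $(I:u)$. Hence
\begin{equation}\label{sub}
h_{u\xi}(k)=\dim u\,(S/I)_k\leq h(k+j).
\end{equation}
\end{notations}

\begin{lemma}\label{restrict}
Let $g_1,\dots,g_n$ be forms of positive degrees, with sum of degrees $s$. Assume that they cut out on $Y$ a subscheme $W$ of codimension $n$ (empty if $n=m+2$). Let $k>s-d$. Then $H^q(W,\fc(k))=0$ for $q\geq r$. Moreover the map $M_k\to H^{r-1}(W,\fc(k))$ is onto, with kernel $\sum g_iM_{k-\deg g_i}$.
\end{lemma}

\begin{proof}
For $n=0$, apply Nakano vanishing on $Y$ and on $X$ to
$$0\to\fc(k)\to\Omega^{r+2}_Y(d+k)\to\Omega^{r+2}_X(d+k)\to0.$$
For $n>0$, let $W'$ be cut out by $g_1,\dots,g_{n-1}$, and use
$$0\to\fc(k-\deg g_n)|_{W'}\to\fc(k)|_{W'}\to\fc(k)|_W\to0.$$
The inductive hypothesis applies to both sheaves on $W'$, and the long exact sequence gives all the assertions.
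\end{proof}

\begin{lemma}\label{LP}
Let $\Pi\subset Y$ be an $r$-plane. Put $\ec_a:=\wedge^a\ec|_\Pi$ and $\kc_a:=\wedge^a\kc|_\Pi$. Then
$$H^i(\Pi,\kc_a(k))=0\qquad\text{for }a\geq r+2+i\text{ and }k<d-1.$$
\end{lemma}

\begin{proof}
The theorem of Le Potier and Sommese (\cite{Laz}, Theorem 7.3.5) says that $H^q(K\otimes\wedge^aE)=0$ for $a>0$ and $q>\operatorname{rk}E-a$, when $E$ is an ample bundle on a smooth projective variety. Let $\psi:\Pi\to\Pi$ raise the coordinates to the $a$-th power, and let $l>0$. Then $E:=\psi^*(\ec^*|_\Pi)\otimes\oc(l)$ is ample, and $\wedge^aE^*=\psi^*(\ec_a(-l))$. Since $\psi^*$ is injective on cohomology, Serre duality gives
$$H^i(\Pi,\ec_a(-l))=0\qquad\text{for }a\geq r+3+i,\ l>0.$$
The Lemma now follows by descending induction on $a$. Indeed $\kc_a=0$ for $a>2r+1$, and \eqref{df} gives exact sequences
\begin{equation}\label{kos}
0\to\kc_{a+1}(k-d+1)\to\ec_{a+1}(k-d+1)\to\kc_a(k)\to0.\qedhere
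\end{equation}
\end{proof}

\section{Proof of Theorem \ref{tech}}

In this section $\xi$ is an admissible form of level $e$, with $0\leq e\leq d$, and $I$, $h$ are as in Notations \ref{log}. We put $\delta:=d-e$. Our task is to bound $h(e)$ from below.

\begin{lemma}\label{growth}
Let $l\geq1$ and $j+(r+3)l<d+e$. If $u\in S_j$ and $uS_l\subset I$, then $u\in I$. Moreover $h(j)\leq(r+3)\,h(j+l)$. In particular, if $d\geq r+3$, then $h(j)>0$ for $0\leq j\leq e$.
\end{lemma}

\begin{proof}
General linear forms $y_1,\dots,y_{r+3}$ cut $Y$ in dimension $r-2$ (in the empty set if $r=1$). By Lemma \ref{restrict}, $M_{e-j}=\sum y_i^lM_{e-j-l}$. So the map $(S/I)_j\to(S/I)_{j+l}^{\oplus(r+3)}$, $u\mapsto(y_i^lu)_i$, is injective.
\end{proof}

\begin{lemma}\label{support}
Let $g_1,\dots,g_{r+2}\in I$ be forms with sum of degrees $s<d+e$, cutting out on $Y$ a subscheme $W$ of dimension $r-1$. Then $\xi$ is induced, through Serre duality on $W$, by a nonzero map $\sigma:\fc(e)|_W\to\omega_W$. The annihilator $J\subset S$ of $\sigma$ has the following properties:
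\begin{enumerate}
\item $J_j=I_j$ for $j<d+e-s$;
\item a general linear form is not a zero divisor on $S/J$;
\item $\dim(S/J)_k\geq\beta(k)-(r+1)$ for $0\leq k\leq e$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{restrict}, $\xi$ descends to $H^{r-1}(W,\fc(e))$. This gives $\sigma$. For $j<d+e-s$ the map $M_{e-j}\to H^{r-1}(W,\fc(e-j))$ is onto, which proves (1). Property (2) holds because $W$ is a complete intersection, so $\omega_W$ has no embedded points.

For (3) we may assume $e\geq2$. By \eqref{gen}, the image under $\sigma$ of some element of $\wedge^{r+2}S_1$ is a nonzero section $\sigma_0\in H^0(\omega_W(r+2-e))$. Choose linear forms $x_1,\dots,x_r$ defining a finite map $\pi:W\to\Proj^{r-1}$. Let $P:=\C[x_1,\dots,x_r]$ and let $K$ be its fraction field. Duality for $\pi$ reads
$$\pi_*\omega_W=\mathcal Hom(\pi_*\oc_W,\oc(-r)).$$
So $g\mapsto\operatorname{Tr}(g\sigma_0)$ is a nonzero $P$-linear map $\phi:S/J\to K$, which sends $S_j$ into $H^0(\Proj^{r-1},\oc(j+2-e))$.

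We have $\phi(S_j)=0$ for $j\leq e-3$. This is clear if $r\geq2$. If $r=1$, it holds for $j=e-3$ because $\xi$ is admissible, and for smaller $j$ by $P$-linearity.

Let $F_j$ be the $K$-span of the forms of degree $\leq j$ in $R:=(S/J)\otimes_PK$, with $F_{-1}=0$. The existence of $\phi$ shows that $F_{e-3}\neq R$. If $F_j=F_{j-1}$, then $F_{j-1}=R$, because $S$ is generated in degree one. So for $0\leq j\leq e-2$ there is a form $u_j$ of degree $j$ outside $F_{j-1}$. The $u_j$ are linearly independent over $P$ in $S/J$. For $1\leq k\leq e$ we get
$$\dim(S/J)_k\geq\sum_{j=0}^{k-2}\dim P_{k-j}=\beta(k)-(r+1).\qedhere$$
\end{proof}

\begin{corollary}\label{rough}
\begin{enumerate}
\item If $s<d$ in Lemma \ref{support}, then $h$ is nondecreasing on $[0,e]$, and $h(k)\geq\beta(k)-(r+1)$ for $0\leq k\leq e$.
\item If $0\leq k\leq j\leq e$ and $(r+2)k<d$, then $h(j)\geq\beta(k)-(r+1)$.
\end{enumerate}
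\end{corollary}

\begin{proof}
In (1), $I$ and $J$ agree up to degree $e$. In (2) we may assume $k\geq1$, so that $d\geq r+3$. By Lemma \ref{growth} there is $u\in S_{j-k}-I$. Replacing $\xi$ by $u\xi$ and using \eqref{sub}, we reduce to $j=k$. If $\dim\Bs(I_k)\geq r$, apply \eqref{bs}. Otherwise apply (1) to $r+2$ general elements of $I_k$.
\end{proof}

\begin{proposition}\label{plane}
Put $\rho:=(r+3)^{r+3}$. Assume $e\geq(r+1)\rho^{r+3}$ and $h(e)<\beta(e)-(r+1)$. Then $I$ contains the ideal $I_\Pi$ of an $r$-plane $\Pi\subset Y$.
\end{proposition}

\begin{proof}
Set
$$l:=\lfloor e/\rho\rfloor,\qquad t:=(r+1)l+1,\qquad k_0:=\lfloor(e-1)/(r+2)\rfloor.$$
Then $t\leq(r+2)e/\rho$ and $3\leq k_0<e-2t$. We first check that
\begin{equation}\label{num}
\beta(e)-\beta(e-2t)<\beta(k_0)-(r+1).
\end{equation}
The left side is at most
$$2t\binom{e+r-1}{r-1}<\frac{2r(r+2)}{\rho}\,\beta(e)\leq\frac{\beta(e)}{2(r+3)^r}.$$
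The right side is at least $\beta(k_0)/2$, because $k_0\geq3$. Finally $\beta(k_0)\geq\beta(e)/(r+3)^r$, because $(r+3)(k_0+i)\geq e+i$ for $i\geq1$.

\smallskip
\emph{Step 1: forms of small degree.} One can go from $l$ to $e$ in at most $2(r+3)$ steps of length at most $e/(r+3)$. Lemma \ref{growth} applies to each step, so $h(l)<\rho^2\beta(e)$. On the other hand $l+1+i>(e+i)/\rho$ for $i\geq0$, so
$$\binom{l+r+1}{r+1}>\frac{e\,\beta(e)}{(r+1)\rho^{r+1}}\geq\rho^2\beta(e).$$
By \eqref{bs}, $\dim\Bs(I_l)\leq r$. Fix $g_1,\dots,g_{r+1}\in I_l$ cutting $Y$ in dimension $r$. Their degrees add up to $t-1$.

It follows that
\begin{equation}\label{big}
\dim\Bs(I_{e-t})\geq r.
\end{equation}
Otherwise a general element of $I_{e-t}$ would complete the $g_i$ to a sequence with $s=e-1<d$, and Corollary \ref{rough}, (1), would contradict the assumption on $h(e)$.

\smallskip
\emph{Step 2: passing to a multiple of $\xi$.} By \eqref{bs}, $\dim\Bs(I_e)\leq r-1$. So Lemma \ref{support} applies to the $g_i$ and a general element of $I_e$, with $s=e+t-1$. The resulting ideal $J$ agrees with $I$ in degrees $\leq e-t$. Let $x$ be a general linear form. Then $\xi':=x^t\xi$ is admissible of level $e-t$. Its ideal $I'=(I:x^t)$ and its Hilbert function $h'$ satisfy
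$$I'_j=I_j\ \text{ for }j\leq e-2t,\qquad h'(e-t)\leq h(e)<\beta(e).$$
We claim that for some $k\in\{e-t,e-2t\}$ one has
\begin{equation}\label{both}
h'(k)<\beta(e)\quad\text{and}\quad\dim\Bs(I'_k)\geq r.
\end{equation}
If $\dim\Bs(I'_{e-t})\geq r$, take $k=e-t$. If not, Corollary \ref{rough}, (1), applies to $\xi'$, the $g_i$ and a general element of $I'_{e-t}$. Hence $h'(e-2t)\leq h'(e-t)$. Since $\Bs(I'_{e-2t})=\Bs(I_{e-2t})\supset\Bs(I_{e-t})$, by \eqref{big} we can take $k=e-2t$.

\smallskip
\emph{Step 3: the plane.} Let $\Pi\subset\Bs(I'_k)$ be an irreducible subvariety of dimension $r$. If $\Pi$ were not linear, it would project onto a hypersurface of degree $\geq2$ in $\Proj^{r+1}$. Then
$$h'(k)\geq\beta(k)+\beta(k-1)\geq\beta(e-2t)+\beta(k_0),$$
against \eqref{num} and \eqref{both}. So $\Pi$ is an $r$-plane.

Suppose that a linear form $y\in I_\Pi$ is not in $I'$. By \eqref{sub} and \eqref{both},
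$$h_{y\xi'}(k-1)\leq\dim\,(I_\Pi)_k/I'_k=h'(k)-\beta(k)<\beta(e)-\beta(e-2t).$$
But Corollary \ref{rough}, (2), gives $h_{y\xi'}(k-1)\geq\beta(k_0)-(r+1)$. This contradicts \eqref{num}. Hence $(I_\Pi)_1\subset I'_1=I_1$.
\end{proof}

\begin{proposition}\label{onplane}
Assume $d\geq r+4$ and $e\geq1$. If $I\supset I_\Pi$ for an $r$-plane $\Pi\subset Y$, then $h(e)\geq c(d,\delta)$.
\end{proposition}

\begin{proof}
Put $Q:=I_e/(I_\Pi)_e\subset H^0(\oc_\Pi(e))$. Then $h(e)=\beta(e)-\dim Q$, and we may assume $Q\neq0$.

\smallskip
\emph{Step 1: restriction to $\Pi$.} Choose $r+1$ linear forms in $I_\Pi$ cutting out on $Y$ a scheme $Y_1$ of dimension $r$. As $Q\neq0$, Lemma \ref{support} applies to them and a general element of $I_e$. It gives $J_1=I_1$, so $I_\Pi$ kills $\sigma$. Therefore $\xi$ factors through a nonzero element
$$\xi_\Pi\in H^{r-1}(\Pi,\fc(e))^*=H^1(\Pi,\kc_{r+2}(1-e)).$$
By Lemma \ref{restrict}, $M_0\to H^{r-1}(Y_1,\fc)$ is onto and $H^r(Y_1,\fc(-1))=0$. The ideal of $\Pi$ in $Y_1$ is a quotient of a sum of copies of $\oc_{Y_1}(-1)$, so $H^r(Y_1,\ic_{\Pi,Y_1}\otimes\fc)=0$. Thus $M_0\to H^{r-1}(\Pi,\fc)$ is onto. Consequently $g\,\xi_\Pi=0$ for all $g\in Q$.

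Dualizing \eqref{gen} gives an exact sequence of vector bundles
$$0\to\kc_{r+2}\to\oc_\Pi^{\oplus n}\to\mathcal C\to0.$$
The image of $\xi_\Pi$ in $H^1(\oc_\Pi(1-e))^{\oplus n}$ is zero. This is trivial for $r\geq2$, and it is the admissibility of $\xi$ for $r=1$. So $\xi_\Pi$ is the coboundary of a nonzero $\zeta\in H^0(\mathcal C(1-e))$. For $g\in Q$ the section $g\zeta$ has zero coboundary. Hence there is a linear map
$$\theta_1:Q\to H^0(\oc_\Pi(1))^{\oplus n}$$
such that $\theta_1(g)$ lifts $g\zeta$. It is injective, because $\mathcal C$ is locally free.

\smallskip
\emph{Step 2: a Koszul cocycle.} For a linear map $\theta$ from $\wedge^jQ$ to the sections of a bundle on $\Pi$, put
$$\kappa\theta(g_0,\dots,g_j):=\sum_i(-1)^ig_i\,\theta(g_0,\dots,\widehat{g_i},\dots,g_j).$$
Then $\kappa^2=0$. Set $\epsilon_j:=1+(j-1)(1-\delta)$, so that $\epsilon_j+e=\epsilon_{j+1}+d-1$. The map $\kappa\theta_1$ takes values in $H^0(\kc_{r+2}(\epsilon_1+e))$.

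Suppose that $\theta_j$ has been defined, and that $\kappa\theta_j$ is nonzero with values in $H^0(\kc_{r+1+j}(\epsilon_j+e))$. Then $j\leq r$, since $\kc$ has rank $2r+1$. So $\epsilon_{j+1}\leq r+1<d-1$, and Lemma \ref{LP} gives $H^1(\kc_{r+2+j}(\epsilon_{j+1}))=0$. By \eqref{kos}, $\kappa\theta_j$ lifts to a nonzero map
$$\theta_{j+1}:\wedge^{j+1}Q\to H^0(\ec_{r+2+j}(\epsilon_{j+1})).$$
Since $\kappa^2=0$, the map $\kappa\theta_{j+1}$ takes values in $H^0(\kc_{r+2+j}(\epsilon_{j+1}+e))$.

The process stops at some $j\leq r+1$, with $\theta_j\neq0$ and $\kappa\theta_j=0$. Each $\ec_a$ is a subbundle of a trivial bundle. Taking a coordinate of $\theta_j$, we obtain
$$0\neq\theta:\wedge^jQ\to H^0(\oc_\Pi(\epsilon_j)),\qquad\kappa\theta=0.$$
In particular $\epsilon_j\geq0$.

\smallskip
\emph{Step 3: the case $\delta\geq1$.} Put $p:=h^0(\oc_\Pi(\epsilon_j))$. We claim that
$$\dim Q\leq j+p-1.$$
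This is Green's vanishing theorem (\cite{G1}, Theorem 3.a.1), whose proof we recall. For $x$ in the cone over $\Pi$, let $\gamma(x)\in Q^*$ be evaluation at $x$, and view $\theta(x)$ in $\wedge^jQ^*$. The equation $\kappa\theta=0$ says that $\gamma(x)\wedge\theta(x)=0$. If $x_1,\dots,x_p$ are general, every $\theta(x)$ is a linear combination of the $\theta(x_i)$. So
$$\gamma(x_1)\wedge\dots\wedge\gamma(x_p)\wedge\theta(x)=0.$$
The products $\gamma(x_1)\wedge\dots\wedge\gamma(x_p)$ span $\wedge^pQ^*$. If $\dim Q\geq j+p$, this forces $\theta=0$, and the claim follows.

If $\delta=1$, then $\epsilon_j=1$ and $\dim Q\leq j+r\leq2r+1$. If $\delta\geq2$, then $(j,\epsilon_j)$ is $(1,1)$ or $(2,0)$, and $\dim Q\leq r+1$.

\smallskip
\emph{Step 4: the case $\delta=0$.} Now $\epsilon_j=j$. For $g_0,\dots,g_j\in Q$, the section
$$\sum_i(-1)^i\,\theta(g_0,\dots,\widehat{g_i},\dots,g_j)\,\theta_1(g_i)$$
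of $\oc_\Pi(j+1)^{\oplus n}$ maps to $\kappa\theta(g_0,\dots,g_j)\,\zeta=0$ in $\mathcal C(j+1)$. So it lies in $H^0(\kc_{r+2}(j+1))$. This group vanishes by Lemma \ref{LP}, as $j+1\leq r+2<d-1$.

Fix $g_1,\dots,g_j$ with $\theta(g_1,\dots,g_j)\neq0$, and let $g_0$ vary. We see that $\theta_1(Q)$ spans a space of dimension $\leq j$ over the function field of $\Pi$. A projection onto $j$ suitable coordinates is injective on this space. So $Q$ embeds in $H^0(\oc_\Pi(1))^{\oplus j}$, and $\dim Q\leq(r+1)^2$.
\end{proof}

\begin{proposition}\label{threefold}
If $r=1$ and $e\geq1$, then $h(e)\geq c(d,\delta)$.
\end{proposition}

\begin{proof}
We have $c(d,\delta)=d-3$ for $\delta\leq2$, and $c(d,\delta)=e-1$ for $\delta\geq2$. We may assume $d\geq4$. If $\delta<2$, replace $\xi$ by $u\xi$ with $u\in S_{2-\delta}-I$. By Lemma \ref{growth} and \eqref{sub}, this reduces us to $\delta\geq2$.

Suppose $h(e)\leq e-2$. By Lemma \ref{growth}, $h(j)>0$ for $j\leq d+e-4$. Recall the theorems of Macaulay and Gotzmann (\cite{BH}, 4.2.10, 4.3.2, 4.3.3). If $h(j)=n\leq j$, then $h(j+1)\leq n$. If equality holds, then $I_j$ is the degree $j$ part of the ideal of a finite scheme of length $n$, and this ideal is $n$-regular.

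The function $h$ cannot decrease strictly from $e$ to $d+e-4$, since this would give $h(d+e-4)\leq2-\delta\leq0$. So $I_j=(I_W)_j$ for some $j$ with $e\leq j\leq d+e-5$, where $W\subset\Proj$ has length $n$ and $1\leq n\leq e-2$. Repeated use of Lemma \ref{growth} gives $(I_W)_n\subset I$.

Being $n$-regular, $\ic_W$ has a linear resolution
$$\dots\to\oc_\Proj(-n-1)^{\oplus}\to(I_W)_n\otimes\oc_\Proj(-n)\to\ic_W\to0.$$
Tensor it with $\fc(e)$. The resulting complex is exact outside the finite set $W$, and $H^i(\fc(e-n-i))=0$ for $i\geq1$ by Lemma \ref{restrict}. It follows that the kernel of $M_e\to H^0(\fc(e)\otimes\oc_W)$ is $(I_W)_nM_{e-n}$, on which $\xi$ vanishes.

Since $e-3\geq n-1$, the map $S_{e-3}\to H^0(\oc_W(e-3))$ is onto. By \eqref{gen}, $\wedge^3S_1\otimes S_{e-3}$ then maps onto $H^0(\fc(e)\otimes\oc_W)$. As $\xi$ is admissible, we get $\xi=0$, a contradiction.
\end{proof}

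\begin{proposition}\label{projective}
If $Y=\Proj=\Proj^{2r+1}$, $r\geq2$ and $e\geq1$, then $h(e)\geq c(d,\delta)$.
\end{proposition}

\begin{proof}
We may assume $e\geq2$ and $d\geq3$, since otherwise $c(d,\delta)\leq0$. Here $\ec$ is trivial, $\wedge^{2r+1}\kc^*\cong\oc(d-1)$, and \eqref{df} gives exact sequences
$$0\to\wedge^a\kc^*(1-d)\to\wedge^{a+1}S_1\otimes\oc\to\wedge^{a+1}\kc^*\to0.$$
Compose their connecting maps for $a=2r,\dots,r+2$. We obtain $S$-linear surjections $S_{r(d-2)+k-2}\to M_k$ which kill the Jacobian ideal of $f$. So $I$ contains a regular sequence of $2r+2$ forms of degree $d-1$, and $h(\tau)>0$ for $\tau:=r(d-2)+e-2$.

By \cite{EGH}, in characteristic zero a graded ideal containing a regular sequence of degrees $a_i\geq2$ has the Hilbert function of a monomial ideal containing the powers $x_i^{a_i}$. Hence there is a monomial $\mu$ of degree $\tau$, with exponents $\leq d-2$, which has at most $h(e)$ divisors of degree $e$.

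We finish with the count used for the Fermat variety in \cite{Mov} and \cite{Vil}. Put $[a]:=1+z+\dots+z^{a-1}$. For $1\leq b\leq a$ one has
$$[a+1][b+1]-[a+2][b]=z^b[a-b+1].$$
So replacing two exponents $(a,b)$ of $\mu$ by $(a+1,b-1)$ does not increase the number of divisors in any degree. We may therefore take $\mu=x_0^{e-2}x_1^{d-2}\cdots x_r^{d-2}$. A monomial of degree $e$ in $x_0,\dots,x_r$ divides $\mu$ unless it is a multiple of $x_0^{e-1}$ or of some $x_i^{d-1}$, $i\geq1$. Thus
$$h(e)\geq\beta(e)-(r+1)-r\dim\C[x_0,\dots,x_r]_{1-\delta}=c(d,\delta).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{tech}]
The codimension in question is $h(e)$. Note that $c(d,\delta)\leq\beta(e)-(r+1)$. Corollary \ref{rough}, (2), with $j=k=e$ gives case (ii). When (ii) fails, the same Corollary with $j=e$ and $k=\lfloor(d-1)/(r+2)\rfloor$ gives the last bound. Cases (iii) and (iv) are Propositions \ref{threefold} and \ref{projective}.

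Assume (i), that is $d\geq\rho^{r+4}$. If (ii) fails, then $e\geq d/(r+2)\geq(r+1)\rho^{r+3}$. By Proposition \ref{plane}, either $h(e)\geq\beta(e)-(r+1)$, or $I$ contains the ideal of an $r$-plane in $Y$. In the second case Proposition \ref{onplane} applies.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{notations}\label{hodge}
Put $e:=d-\delta$. Fix $X=\{f=0\}\in\uc$ and a Hodge class $\lambda\in H^m(X)$. Let $\mathbb A\subset\vc_{Z,d}$ be the affine space through $f$ whose direction is spanned by $\vc_{Z,\delta}\cdot\vc_e$. Let $\bc\subset\mathbb A$ be a small ball around $f$, parametrizing smooth hypersurfaces $X_b$. Denote by $\bc_\lambda\subset\bc$ the locus where the flat transport of $\lambda$ is a Hodge class.
\end{notations}

\begin{proposition}\label{leading}
Assume $\bc_\lambda\neq\bc$, and let $B$ be an irreducible component of $\bc_\lambda$. Then for some $b\in B$ the hypersurface $X_b$ carries an admissible form $\xi$ of level $e$ with $h_\xi(e)\leq\codim(B,\bc)$.
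\end{proposition}

\begin{proof}
Let $(\mathcal H,F^\bullet,\nabla)$ be the bundle on $\bc$ with fibres $H^{m+1}(Y-X_b;\C)$, with its Hodge filtration and Gauss--Manin connection. Let $\ell:\mathcal H\to\oc_\bc$ be the flat linear form
$$\ell(\omega):=\int_{X_b}\lambda\cup\operatorname{Res}\omega.$$
The residue maps $F^{r+2}$ onto the part $F^{r+1}$ of the vanishing cohomology. The component of $\lambda$ coming from $Y$ is constant. So $\bc_\lambda$ is the zero set of the nonzero ideal $\mathcal J:=\ell(F^{r+2})$.

Let $\pi:Y\times\bc\to\bc$ be the projection. We use the relative versions of $\kc$ and $\fc$, and put $\mc_k:=R^{r-1}\pi_*\fc(k)$. For $k\geq0$ the higher cohomology of $\fc(k)$ vanishes on all fibres, by Lemma \ref{restrict}. Hence the fibre of $\mc_k$ at $b$ is the group $M_k$ of $X_b$. We have $\mc_0=Gr_F^{r+2}$. Let $\partial:\mc_d\to Gr_F^{r+1}$ be the connecting map of
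\begin{equation}\label{conn}
0\to\wedge^{r+1}\kc^*(-r-1)\to\wedge^{r+2}\ec^*(d-r-2)\to\fc(d)\to0.
\end{equation}

Let $v\in\vc_d$ be a constant vector field on $\bc$. The map $Gr_F^{r+2}\to Gr_F^{r+1}$ induced by $\nabla_v$ is contraction with the logarithmic Kodaira--Spencer class (\cite{Katz}, 1.4.1.7). Up to sign, this class is $v$ times the extension class of \eqref{df}. Indeed, local logarithmic lifts of the vector field are obtained by solving $df_b(D)=v$ with $D$ a local section of $\ec(1)$. So, with a sign independent of $v$ and $\omega$,
\begin{equation}\label{higgs}
\nabla_v\omega\equiv\pm\,\partial(v\,\overline\omega)\pmod{F^{r+2}}
\end{equation}
for each section $\omega$ of $F^{r+2}$ with class $\overline\omega$ in $\mc_0$.

Choose a smooth point $b\in B$ at which the order of vanishing $k\geq1$ of $\mathcal J$ is minimal along $B$. Let $\mm$ be the maximal ideal at $b$. Near $b$ we have $\mathcal J\subset\ic_B^k$. Writing $D_v$ for the derivative along $v$, we deduce
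\begin{equation}\label{tangent}
D_v\mathcal J_b\subset\mm^k\qquad\text{for }v\in T_bB.
\end{equation}
On the other hand $\mathcal J_b\not\subset\mm^{k+1}$. So there are $G\in\vc_{Z,\delta}$ and $A_0\in S_e$ such that $D_{GA_0}\mathcal J_b\not\subset\mm^k$.

Since $\mathcal J_b\subset\mm^k$, the form $\ell$ induces a map $(Gr_F^{r+1})_b\to\oc_{\bc,b}/\mm^k$. Define an $\oc_{\bc,b}$-linear map
$$\Xi:(\mc_e)_b\to\oc_{\bc,b}/\mm^k,\qquad\Xi(\eta):=\ell(\partial(G\eta)).$$
By \eqref{higgs} and the flatness of $\ell$, we have
$$\Xi(A\,\overline\omega)=\pm D_{GA}\,\ell(\omega)\qquad\text{for }A\in S_e.$$
The choice of $G$ shows that $\Xi\neq0$. By \eqref{tangent}, $\Xi$ kills $A\mc_0$ whenever $GA\in T_bB$.

Let $j<k$ be the largest integer such that the image of $\Xi$ lies in $\mm^j/\mm^k$. Compose $\Xi$ with a suitable linear form on $\mm^j/\mm^{j+1}$. We get a nonzero linear form $\xi$ on $(\mc_e)_b/\mm(\mc_e)_b=M_e$. It is admissible, because $\partial$ kills the classes coming from the middle term of \eqref{conn}. Moreover $I(\xi)_e$ contains $\{A\in S_e:GA\in T_bB\}$, whose codimension is at most that of $B$.
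\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The subgroup $L(X)$ is stable under flat transport. By \cite{CDK}, the locus where some flat transport of a given integral class is Hodge is closed and algebraic. So $\Sigma$ is a countable union of closed subvarieties of $\uc$.

Let $X=\{f=0\}\in\Sigma$, and let $\lambda\notin L(X)$ be a Hodge class. By Proposition \ref{lattice}, (3), we have $\bc_\lambda\neq\bc$. By Proposition \ref{leading} and Theorem \ref{tech}, the codimension of $\bc_\lambda$ in $\mathbb A$ satisfies the stated bounds. Now $\bc_\lambda$ is the intersection with $\mathbb A$ of the local Hodge locus of $\lambda$ in $\vc_{Z,d}$. Cutting an analytic germ with an affine subspace through its centre cannot increase its codimension. So this Hodge locus is proper and satisfies the same bounds at $f$.

Finally let $X\notin\Sigma$. An algebraic class on $X$ is Hodge, so it has the form $\alpha+z$ with $\alpha\in H^m(Y)$ and $z\in H^m(X)_Z$. Since $z$ is algebraic, so is the restriction of $\alpha$ to $X$. This proves \eqref{NS}.
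\end{proof}

\begin{example}\label{sharp}
Let $Y=\Proj^{2r+1}$ and $d\geq\max\{\delta+2,\,2+2/r\}$. The vanishing cohomology is then not of pure type. We choose $Z$ and a family $\mathcal P$ of $r$-planes as follows.
\begin{itemize}
\item If $\delta=0$, then $Z=\emptyset$ and $\mathcal P$ consists of all $r$-planes. Here $\dim\mathcal P=(r+1)^2$.
\item If $\delta=1$, then $Z$ is an $r$-plane and $\mathcal P$ consists of the $r$-planes meeting it in dimension $r-1$. Here $\dim\mathcal P=2r+1$.
\item If $\delta\geq2$, then $Z$ is a smooth hypersurface of degree $\delta$ in some $\Proj^{r+1}$ and $\mathcal P$ consists of the hyperplanes of this $\Proj^{r+1}$. Here $\dim\mathcal P=r+1$.
\end{itemize}
For $\Pi\in\mathcal P$, the union $Z\cup\Pi$ is a reduced hypersurface of degree $\delta+1$ in a linear space $\Gamma=\{y_1=\dots=y_r=0\}$ of dimension $r+1$. Containing $\Pi$ imposes $\beta(d-\delta)$ conditions on $\vc_{Z,d}$.

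A general $X\supset Z\cup\Pi$ is smooth. To see this, write its equation as $\Phi+\sum y_iA_i$, with $\Phi$ a reduced form on $\Gamma$. The singular locus of $\{\Phi=0\}\subset\Gamma$ has dimension $\leq r-1$, so it misses $\{A_1=\dots=A_r=0\}$. Outside $\Gamma$, Bertini's theorem applies.

By Proposition \ref{lattice}, (2), applied to $Z\cup\Pi$ and $\delta+1<d$, we have $[\Pi]\notin L(X)$. So $X\in\Sigma$. Moreover $X$ contains only finitely many $r$-planes. Indeed, the normal bundle of any of them is the kernel of a map $\oc(1)^{\oplus(r+1)}\to\oc(d)$ given by a regular sequence of degree $d-1\geq2$, so it has no sections. Letting $\Pi$ vary, we obtain a subvariety of $\Sigma$ of codimension
$$\beta(d-\delta)-\dim\mathcal P=c(d,\delta).$$
\end{example}

\begin{thebibliography}{99}

\bibitem{BN} J. Brevik, S. Nollet, \emph{Noether--Lefschetz theorem with base locus}, Int. Math. Res. Not. (2011), 1220--1244.

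\bibitem{BH} W. Bruns, J. Herzog, \emph{Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem{Bry} J.-L. Brylinski, \emph{Transformations canoniques, dualit\'e projective, th\'eorie de Lefschetz, transformations de Fourier et sommes trigonom\'etriques}, Ast\'erisque 140--141 (1986), 3--134.

\bibitem{CDK} E. Cattani, P. Deligne, A. Kaplan, \emph{On the locus of Hodge classes}, J. Amer. Math. Soc. 8 (1995), 483--506.

\bibitem{Del} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971), 5--57.

\bibitem{DF1} V. Di Gennaro, D. Franco, \emph{Monodromy of a family of hypersurfaces}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009), 517--529.

\bibitem{DF2} V. Di Gennaro, D. Franco, \emph{Noether--Lefschetz theory with base locus}, arXiv:1205.4528.

\bibitem{DF3} V. Di Gennaro, D. Franco, \emph{N\'eron--Severi group of a general hypersurface}, arXiv:1506.07426.

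\bibitem{GM} M. Goresky, R. MacPherson, \emph{Stratified Morse theory}, Springer, 1988.

\bibitem{G1} M. Green, \emph{Koszul cohomology and the geometry of projective varieties}, J. Differential Geom. 19 (1984), 125--171.

\bibitem{G2} M. Green, \emph{A new proof of the explicit Noether--Lefschetz theorem}, J. Differential Geom. 27 (1988), 155--159.

\bibitem{G3} M. Green, \emph{Components of maximal dimension in the Noether--Lefschetz locus}, J. Differential Geom. 29 (1989), 295--302.

\bibitem{Katz} N. Katz, \emph{Algebraic solutions of differential equations ($p$-curvature and the Hodge filtration)}, Invent. Math. 18 (1972), 1--118.

\bibitem{Laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem{Lopez} A. F. Lopez, \emph{Noether--Lefschetz theory and the Picard group of projective surfaces}, Mem. Amer. Math. Soc. 89 (1991), no. 438.

\bibitem{LM} A. F. Lopez, C. Maclean, \emph{Explicit Noether--Lefschetz for arbitrary threefolds}, arXiv:math/0507362.

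\bibitem{Mov} H. Movasati, \emph{Gauss--Manin connection in disguise: Noether--Lefschetz and Hodge loci}, Asian J. Math. 21 (2017), 463--482.

\bibitem{EGH} OpenAI, \emph{Commuting division-coefficient forms and the Artinian Eisenbud--Green--Harris conjecture}, preprint, September 2026, github.com/openai/math.

\bibitem{O1} A. Otwinowska, \emph{Sur la fonction de Hilbert des alg\`ebres gradu\'ees de dimension $0$}, J. Reine Angew. Math. 545 (2002), 97--119.

\bibitem{O2} A. Otwinowska, \emph{Sur les vari\'et\'es de Hodge des hypersurfaces}, arXiv:math/0401092.

\bibitem{OS} A. Otwinowska, M. Saito, \emph{Monodromy of a family of hypersurfaces containing a given subvariety}, Ann. Sci. \'Ec. Norm. Sup\'er. 38 (2005), 365--386.

\bibitem{Vil} R. Villaflor Loyola, \emph{Small codimension components of the Hodge locus containing the Fermat variety}, arXiv:2001.01019.

\bibitem{Voisin} C. Voisin, \emph{Une pr\'ecision concernant le th\'eor\`eme de Noether}, Math. Ann. 280 (1988), 605--611.

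\end{thebibliography}

\end{document}
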